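\documentclass[aps,prd,amssymb,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Finite and divergent power from a source orbiting a Schwarzschild--anti--de Sitter black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the high multipole scalar radiation of a source on a circular geodesic of radius $R$ around a Schwarzschild--anti--de Sitter black hole, for every mass and every $\Lambda<0$. The answer depends on two explicit tunneling integrals $S_->S_+>0$. Outside a set of radii of Hausdorff dimension zero, the power in the multipole $l$ is asymptotic to $C\sqrt l\,e^{-2lS_-}$, with an explicit constant $C$. Since $S_-$ decreases with $|\Lambda|$, this establishes, at large $l$, the enhancement of higher multipoles seen numerically. However, contrary to what the numerical work suggested, the total power is infinite on a dense $G_\delta$ set of radii. As a function of $R$ it is locally in $L^p$ for $p<1+S_+/S_-$ and for no larger exponent beyond this threshold. A source switched on for a time $T$ emits an energy of at most $T^{\gamma+o(1)}$, where $\gamma=1+S_-/(S_-+S_+)$ lies between $3/2$ and $2$. This exponent is attained on a dense $G_\delta$ set of radii, while the growth is linear for almost every radius.
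\end{abstract}

\maketitle

\section{Introduction}

A particle in orbit around a black hole (BH) radiates, and the spectrum of the radiation probes the geometry of the strong field region. The simplest model is a scalar source on a circular geodesic. In the Schwarzschild spacetime, Misner and collaborators showed that orbits close to the photon sphere emit mainly in high multipoles, and obtained the spectrum by WKB methods~\cite{misner,breuer}. The problem was later treated with quantum field theory at tree level~\cite{chm}, and extended to the Schwarzschild--de Sitter (SdS) spacetime~\cite{sds}.

For the Schwarzschild--anti--de Sitter (SAdS) spacetime, the available results are numerical. Cardoso and Lemos~\cite{cl} found an exponential fall-off of the spectrum at high frequency. They fitted its rate, and remarked that an analytic approximation seemed very hard to obtain. Brito, Bernar and Crispino~\cite{bbc} computed the tree-level power and found that higher multipoles are enhanced as $\Lambda$ decreases, opposite to the trend in SdS. Their data also indicated that, on each orbit, all sufficiently high multipoles are negligible.

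The SAdS spacetime, however, traps waves between the centrifugal barrier and the reflecting boundary. It has quasinormal modes whose widths are exponentially small in $l$~\cite{fl,bcp,gannot,hs}. Ng {\it et al.}~\cite{ng} saw such modes as sharp peaks in the response of a particle detector, and observed that peaks with high $l$ can dominate the mode sum. Resonances between an orbit and individual long-lived modes are also known for stars, ultracompact objects and cavities~\cite{imp,crk,cd,eternal}. Since infinitely many of these modes are present, the convergence of the total power is a small divisor problem. Kehle~\cite{kehle} discovered that trapped modes of Kerr--AdS lead to such a problem at the Cauchy horizon, with blow-up for BH parameters that are generic in the sense of Baire but have measure zero. We borrow from his work the idea of contrasting these two notions of genericity. The principle that strong trapping has little effect at most frequencies appears in Ref.~\cite{lsw}.

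In this paper we solve the convergence problem for the emitted power, and find the sharp exponents. We obtain the asymptotic spectrum, including its prefactor, for almost every orbit (Theorem~\ref{t1}). We prove that the total power nevertheless diverges on a dense set of orbits (Theorem~\ref{t2}), and find the threshold for its integrability over the orbital radius (Theorem~\ref{t3}). We then show that the divergence means superlinear growth of the emitted energy, and compute the growth exponent (Theorem~\ref{t4}). To our knowledge these four statements are new. We also correct the mode content used in Ref.~\cite{bbc}, where one of the two families of modes is not normalizable.

The paper is arranged as follows. Section~\ref{s2} describes the orbits and the tunneling integrals. Section~\ref{s3} contains the estimates for the field modes. Section~\ref{s4} gives the expressions for the emitted power and energy. The theorems are stated and proved in Sec.~\ref{s5}, and Sec.~\ref{s6} discusses their scope. We set $c=G=\hbar=1$ and use the signature $(-,+,+,+)$.

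\section{Schwarzschild--anti--de Sitter black holes}
\label{s2}

We fix $M>0$ and $\Lambda<0$, and write the metric as
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f=1-\frac{2M}{r}+ar^2,\qquad a\equiv-\frac{\Lambda}{3}.
\end{equation}
The function $f$ is increasing and vanishes at the horizon $r_e<2M$. The tortoise coordinate $x=\int_r^\infty dr/f$ runs from $0$ at the AdS boundary to $+\infty$ at the horizon. Primes denote $d/dx$. With $u=1/r$, we define
\begin{equation}
v\equiv\frac{f}{r^2}=a+U,\qquad U=u^2-2Mu^3,
\end{equation}
so that $dx=du/v$. As a function of $x$, $v$ rises from $a$ to a single maximum at $x_0\equiv x(3M)$. It returns to the value $a$ at $x_2\equiv x(2M)$, and then decays exponentially.

\subsection{Circular geodesics}

There is a timelike circular geodesic at each radius $R>3M$, with~\cite{cl,bbc}
\begin{equation}
\Omega^2=\left(\frac{d\phi}{dt}\right)^2=a+\frac{M}{R^3},\qquad \frac{dt}{d\tau}=\left(1-\frac{3M}{R}\right)^{-1/2}.
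\end{equation}
We write $X=x(R)$, and note that
\begin{equation}
\label{order}
a<\Omega^2<v(X),\qquad v(X)-\Omega^2=\frac{1-3M/R}{R^2}.
\end{equation}
The second inequality will place the source inside the potential barrier. The first one means that waves rotating with the source can propagate near the boundary, where they are trapped.

\subsection{Tunneling integrals}

Let $\sigma>0$, which will be the ratio of frequency to angular momentum, and put $\kappa(x)=(v-\sigma^2)_+^{1/2}$. In the region
\begin{equation}
\mathcal R=\{(R,\sigma):\ R>3M,\ \ a\le\sigma^2<v(X)\},
\end{equation}
the equation $v=\sigma^2$ has two roots, with $0\le x_+<X<x_-$. We define
\begin{equation}
S_+(R,\sigma)=\int_{x_+}^{X}\kappa\,dx,\qquad S_-(R,\sigma)=\int_{X}^{x_-}\kappa\,dx .
\end{equation}
Their values at $\sigma=\Omega$ are denoted by $S_\pm(R)$. Explicitly,
\begin{equation}
\label{S}
S_-(R)=\int_{r_-}^{R}\frac{\sqrt{P}}{rf}\,dr,\qquad
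S_+(R)=\int_{R}^{r_+}\frac{\sqrt{P}}{rf}\,dr,\qquad
P(r)\equiv1-\frac{2M}{r}-\frac{Mr^2}{R^3},
\end{equation}
where $r_-<R<r_+$ are the positive zeros of $P$. The cosmological constant enters only through $f$.

\begin{lemma}
\label{l1}
(a) $0<S_+(R)<S_-(R)$.

(b) At fixed $M$ and $R$, both $S_\pm(R)$ decrease strictly with $|\Lambda|$, and $S_-(R)<1/(5M^2|\Lambda|)$.

(c) At fixed $R$, both $S_\pm(R,\sigma)$ decrease strictly with $\sigma$, and $S_+/S_-$ does not increase with $\sigma$.
\end{lemma}

\begin{proof}
(a) Put $r=Rs$ in $S_+$ and $r=R/s$ in $S_-$, so that both become integrals in $ds/s$ over $s>1$. We have
\[
P(R/s)-P(Rs)=\frac MR\left(s-\frac1s\right)\left(s+\frac1s-2\right)>0 .
\]
Hence $R/s>r_-$ whenever $Rs<r_+$, and then $0<f(R/s)<f(Rs)$. So $S_-$ has both the larger range and the larger integrand.

(b) The monotonicity is visible in Eq.~\eqref{S}. Also $S_-<a^{-1}\int_0^{1/2M}\sqrt U\,du=1/(15aM^2)$.

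(c) The first claim is immediate. For the second, let $\nu_+$ and $\nu_-$ be the images under $U$ of the measure $dx$ on $(0,X)$ and on $(X,x_2)$. Then $S_\pm=\int(a+U-\sigma^2)_+^{1/2}d\nu_\pm(U)$. For $0<U<U(X)$, the cubic $u^2-2Mu^3=U$ has roots $u_1<0<u_2<u_3$. As $U$ grows, $u_2$ increases while $u_1$ and $u_3$ decrease. The density $q=d\nu_+/d\nu_-$ is the ratio of the absolute slopes of the cubic at $u_3$ and $u_2$:
\[
q=\frac{u_3-u_1}{u_2-u_1}=1+\frac{u_3-u_2}{u_2-u_1}.
\]
For $U>U(X)$ we have $q=0$. Thus $q$ is nonincreasing. Now $S_+/S_-$ is the mean of $q$ with weight $(a+U-\sigma^2)_+^{1/2}d\nu_-$. Raising $\sigma$ multiplies this weight by a nondecreasing function of $U$. By Chebyshev's integral inequality, the mean does not increase.
\end{proof}

\section{Scalar field in Schwarzschild--anti--de Sitter}
\label{s3}

\subsection{Normalizable modes}

The positive-frequency modes of a massless, minimally coupled field are
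\begin{equation}
\label{modes}
\Phi_{\omega lm}=\frac{1}{\sqrt{4\pi\omega}}\frac{\psi_{\omega l}(x)}{r}\,Y_{lm}(\theta,\phi)\,e^{-i\omega t}.
\end{equation}
With $L=\sqrt{l(l+1)}$ and $\sigma=\omega/L$, the radial equation is
\begin{equation}
\label{rad}
\psi''=Q\psi,\qquad Q=V-\omega^2,\qquad V=L^2v+w,\qquad w=v\left(\frac{2M}{r}+2ar^2\right)>0 .
\end{equation}
Near the boundary $w=2/x^2+O(1)$, so the solutions behave as $x^2$ or as $x^{-1}$.

The Klein--Gordon norm is proportional to $\int|\psi|^2dx$, which diverges at $x=0$ for the second behavior. The operator $H_l=-d^2/dx^2+V$ is therefore in the limit point case at $x=0$, and there is no choice of boundary condition to be made~\cite{iw}. For each $(\omega,l,m)$ there is exactly one mode. The family labeled $k=1$ in Ref.~\cite{bbc} behaves as $x^{-1}$ and must be dropped. The family $k=2$ is the one used here and in Ref.~\cite{cl}.

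Let $\varphi$ be the real solution with $\varphi\sim x^2$ at the boundary. Let $h$ be the solution with $h\sim e^{i\omega x}$ at the horizon. The normalized mode $\psi$ is the multiple of $\varphi$ that oscillates with amplitude $2$ as $x\to\infty$. Its Wronskian with $h$ thus has modulus $2\omega$. At the position of the source, define
\begin{equation}
\alpha=\frac{\varphi'(X)}{\varphi(X)},\qquad \beta=\frac{h'(X)}{h(X)},\qquad z=\alpha-\Re\beta,\qquad \eta=\Im\beta=\frac{\omega}{|h(X)|^2}.
\end{equation}
The last equality follows from the Wronskian of $h$ and $\bar h$. We allow $\alpha=\infty$. The relation $|\psi h|\,|\alpha-\beta|=2\omega$ at $X$ gives the exact formula
\begin{equation}
\label{lor}
\psi_{\omega l}(X)^2=4\omega\Im\frac{1}{\alpha-\beta}=\frac{4\omega\eta}{z^2+\eta^2}.
\end{equation}
We call a zero of $z$ a \textit{resonance}.

We shall use two standard consequences of $V>0$. First, the kernel of $(H_l+1)^{-1}$ is bounded by the free kernel $e^{-|x-\tilde x|}/2$. Its eigenfunction expansion then gives
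\begin{equation}
\label{green}
\int_0^\infty\frac{\psi_{\omega l}(X)^2}{1+\omega^2}\,d\omega\le\pi .
\end{equation}
Second, for fixed $l$, $\psi_{\omega l}(X)^2$ is continuous and bounded for $\omega\geq0$, and vanishes at $\omega=0$. Indeed, $|\psi|\le2|h|$, and $h(X)$ is bounded in $\omega$ by its Volterra equation. At $\omega=0$ the convex solution $\varphi$ is unbounded, so its Wronskian with $h$ is nonzero.

\subsection{Modes with large angular momentum}

In the rest of this section, $(R,\sigma)$ ranges over a compact set $K\subset\mathcal R$ and $l$ is large. The letters $C$ and $c$ denote positive constants. These constants, and all $O$ and $o$ terms, are uniform on $K$. We write $\kappa_R=\kappa(X)$.

We need two error bounds from WKB theory~\cite{olver}.

(W1) On a compact interval containing $X$, on which $x$ and $\kappa$ are bounded away from zero, Eq.~\eqref{rad} has real solutions
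\begin{equation}
y_\pm=\kappa^{-1/2}\exp\Big(\pm L\int_X^x\kappa\Big)\,[1+O(1/L)],\qquad \frac{y_\pm'}{y_\pm}=\pm L\kappa+O(1).
\end{equation}
This is Theorem~2.1 in Chap.~6 of Ref.~\cite{olver}.

(W2) On $[X,\infty)$, define $\xi$ by $\xi\xi'^2=v-\sigma^2$, $\xi(x_-)=0$ and $\xi'<0$. There are real solutions equal to $|\xi'|^{-1/2}\mathrm{Ai}(L^{2/3}\xi)$ and $|\xi'|^{-1/2}\mathrm{Bi}(L^{2/3}\xi)$, up to errors that are $O(1/L)$ relative to the envelopes of these functions. The same holds for their derivatives. This is Theorem~3.1 in Chap.~11 of Ref.~\cite{olver}. Its error-control function has bounded variation, uniformly on $K$, because $x_-$ is a simple turning point and $v$ and $w$ decay exponentially.

\begin{lemma}[Horizon side]
\label{l2}
We have
\begin{equation}
\eta=L\kappa_R\,e^{-2LS_-}[1+O(1/L)],\qquad \Re\beta=-L\kappa_R+O(1),\qquad \partial_\omega\beta=O(L^2).
\end{equation}
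\end{lemma}

\begin{proof}
Matching (W2) to $e^{i\omega x}$ at infinity gives, up to a constant phase and relative errors $O(1/L)$,
\[
h=\pi^{1/2}L^{1/6}\sigma^{1/2}|\xi'|^{-1/2}\,(\mathrm{Bi}+i\,\mathrm{Ai})(L^{2/3}\xi).
\]
Hence $|h(X)|^2=(\sigma/\kappa_R)e^{2LS_-}[1+O(1/L)]$ and $\beta=-L\kappa_R+O(1)$. This proves the first two statements. It also shows that $|h(x)|\le C|h(X)|$ for $x\ge X$.

For the third, differentiate the Riccati equation for $h'/h$ with respect to $\omega$. This gives
\[
\big[h^2\big(\partial_\omega(h'/h)-i\big)\big]'=-2ih\,(h'-i\omega h).
\]
The bracket vanishes at infinity. Moreover $[e^{i\omega x}(h'-i\omega h)]'=e^{i\omega x}Vh$, so $|h'-i\omega h|\le\int_x^\infty V|h|$. Therefore $|\partial_\omega\beta-i|\le C\int_X^\infty(x-X)V\,dx\le CL^2$.
\end{proof}

Let $\omega_{ln}^2$, with $n\ge1$ and $\omega_{ln}>0$, be the eigenvalues of $H_l$ on $(0,x_0)$ with a Dirichlet condition at the photon sphere. They do not depend on $R$. Since $V>0$, the min--max principle gives $\omega_{ln}\ge n\pi/x_0$. We also define
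\begin{equation}
\mathcal N=\frac{1}{\varphi(X)^2}\int_0^X\varphi^2\,dx .
\end{equation}

\begin{lemma}[Boundary side]
\label{l3}
(a) There is $c>0$ such that, if $|\omega-\omega_{ln}|\ge e^{-cL}$ for all $n$, then $\alpha=L\kappa_R+O(1)$ and
\begin{equation}
\label{off}
\psi_{\omega l}(X)^2=\frac{\sigma}{\kappa_R}\,e^{-2LS_-}[1+O(1/L)].
\end{equation}

(b) If $|z|\le1$, then $\mathcal N=e^{2LS_++o(L)}$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and write $\varphi=c_+y_++c_-y_-$ on $[x_++\delta,X]$, using (W1). Comparing logarithmic derivatives at $X$, we get
\[
\left|\frac{c_+}{c_-}\right|\le C_\delta\,\frac{|\alpha+L\kappa_R+O(1)|}{|\alpha-L\kappa_R+O(1)|}.
\]
So there is a constant $A_\delta$ such that $|\alpha-L\kappa_R|\ge A_\delta$ implies $|c_+|\le C_\delta L|c_-|$. In that case $c_-y_-$ dominates for $x\le X-\delta$, and
\begin{equation}
\label{grow}
\int_{x_++\delta}^{x_++2\delta}\varphi^2dx\ \ge\ c_\delta L^{-4}e^{2L(S_+-C\delta)}\,\big[\varphi(X)^2+\varphi'(X)^2\big],
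\end{equation}
with $C$ independent of $\delta$.

(a) Fix $\delta$ with $C\delta<\frac12\min_KS_+$, and suppose that $|\alpha-L\kappa_R|\ge A_\delta$. Take smooth functions $g_0,g_1$ of $x-X$ that vanish for $x\le X-\delta$, with $(g_0,g_0')=(1,0)$ and $(g_1,g_1')=(0,1)$ at $X$. Let
\[
\tilde\varphi=\varphi-\varphi(X)g_0-\varphi'(X)g_1
\]
on $(0,X)$, and extend it by zero. It belongs to the domain of the Dirichlet operator on $(0,x_0)$, and
\[
\|(H_l-\omega^2)\tilde\varphi\|\le CL^2\big(|\varphi(X)|+|\varphi'(X)|\big).
\]
By Eq.~\eqref{grow}, the right-hand side is exponentially small compared with $\|\tilde\varphi\|$. The spectral theorem then gives an $n$ with $|\omega-\omega_{ln}|<e^{-cL}$. Under the hypothesis of (a) we must therefore have $|\alpha-L\kappa_R|<A_\delta$. Then $z=2L\kappa_R+O(1)$, and Eq.~\eqref{off} follows from Eq.~\eqref{lor} and Lemma~\ref{l2}.

(b) Now $\alpha=-L\kappa_R+O(1)$, so Eq.~\eqref{grow} holds for every small $\delta$ once $L$ is large. This gives the lower bound.

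For the upper bound, set $B=L^2(|v-\sigma^2|+\delta^2)$ and $F=\varphi'^2+B\varphi^2$. We have $F'=2(Q+B)\varphi\varphi'+B'\varphi^2$ and $Q+B=2L^2\kappa^2+L^2\delta^2+w$. Since $\sqrt B\ge L\max(\kappa,\delta)$,
\[
\frac{|F'|}{F}\le 2L\kappa+L\delta+\frac{w}{L\delta}+\frac{|v'|}{\delta^2}.
\]
On $(0,X)$, $w$ is comparable to $x^{-2}$. For a small constant $c_1$ we thus have $Q>0$ on $(0,c_1/L)$, so that $\varphi$ is increasing there. On $(c_1/L,X)$, the last two terms above have integrals bounded independently of $L$. Hence $\varphi(x)^2\le C_\delta F(X)e^{2LS_++L\delta X}$ on all of $(0,X)$. Finally $F(X)\le CL^2\varphi(X)^2$, and $\delta$ is arbitrary.
\end{proof}

Frequencies below the region $\mathcal R$ are never resonant.

\begin{lemma}[Low frequencies]
\label{l4}
Uniformly for $0<\omega\le\sqrt a\,L$ and $R$ in a compact subset of $(3M,\infty)$,
\begin{equation}
\psi_{\omega l}(X)^2\le e^{-2LS_-(R,\sqrt a)+o(L)}.
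\end{equation}
\end{lemma}

\begin{proof}
Here $Q>0$ on $(0,x_2]$. On $[x_2,\infty)$ we have $Q'<0$ for large $L$, because $dv/dr$ has a positive lower bound on $[r_e,2M]$. So $Q$ has a single zero $x_t>x_2$.

The function $\psi'^2-Q\psi^2$ has derivative $-Q'\psi^2\ge0$ on $[x_2,\infty)$ and tends to $4\omega^2$. Hence $|\psi'(x_t)|\le2\omega$. On $(0,x_t)$ we may take $\psi$ positive, increasing and convex. It follows that $\psi(x)\le2\omega x$ there.

Let $y$ solve Eq.~\eqref{rad} with $\sigma=\sqrt a$, $y(X)=1$ and $y'(X)=0$. The Wronskian $\psi'y-\psi y'$ is nonnegative at $X$ and nondecreasing on $[X,x_2]$, so $\psi\ge\psi(X)\,y$ there. By (W1), $y(x_2-\delta)\ge c_\delta e^{L[S_-(R,\sqrt a)-C\delta]}$. The two bounds on $\psi(x_2-\delta)$ give the claim.
\end{proof}

\subsection{Resonances}

A \textit{path} is a $C^1$ curve $\sigma\mapsto(R(\sigma),\sigma)\in K$, defined on an interval, with $|dR/d\sigma|\le C$. It may depend on $l$. We shall use the paths with constant $R$, and the orbital paths $\sigma=m\Omega(R)/L$.

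\begin{lemma}
\label{l5}
(a) For each $p\ge1$ and each path $\Gamma$,
\begin{equation}
\label{mom}
\int_\Gamma|\psi(X)|^{2p}\,d\sigma\le e^{o(L)}\max_\Gamma\Big\{e^{-2pLS_-}+e^{2L[(p-1)S_--S_+]}\Big\}.
\end{equation}

(b) Let a path pass through a resonance at $\sigma=\sigma_*$, and evaluate $S_\pm$ at that point. For each $\epsilon>0$ and large $l$, we have along the path
\begin{equation}
\psi(X)^2\ge e^{2LS_--\epsilon L}\qquad\text{whenever}\qquad|\sigma-\sigma_*|\le e^{-2L(S_-+S_+)-\epsilon L}.
\end{equation}

(c) Given $3M<R_1<R_2$, for every large $l$ there is $R_l\in[R_1,R_2]$ such that $(R_l,\,l\Omega(R_l)/L)$ is a resonance.
\end{lemma}

The width in (b) is the familiar tunneling width of the trapped modes~\cite{fl}.

\begin{proof}
The Wronskian identity and the Riccati equation give $\partial_\omega\alpha=-2\omega\mathcal N$ and $\partial_X(\alpha-\beta)=\beta^2-\alpha^2$. By Lemmas~\ref{l2} and~\ref{l3}(b), along any path,
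\begin{equation}
\label{slope}
\frac{dz}{d\sigma}=-2L\omega\mathcal N+O(L^3)=-e^{2LS_++o(L)}\qquad\text{wherever }|z|\le1 .
\end{equation}

Let $\vartheta$ be the Pr\"ufer angle of $\varphi$ at $X$. It is continuous in $(R,\sigma)$ and satisfies $\cot\vartheta=\alpha$ and $Z\pi\le\vartheta<(Z+1)\pi$. Here $Z$ is the number of zeros of $\varphi$ in $(0,X]$. By Sturm comparison, $Z\le\omega X/\pi+1$. For $|s|\le1$, the equation $z=s$ is equivalent to
\[
\Theta_s\equiv\vartheta-\operatorname{arccot}(\Re\beta+s)\in\pi\mathbb Z,
\]
where the arccotangent takes values in $(0,\pi)$. At any solution, $d\Theta_s/d\sigma=-(1+\alpha^2)^{-1}dz/d\sigma>0$. So $\Theta_s$ takes each multiple of $\pi$ at most once. Consequently, $z=s$ has at most $CL$ solutions on a path.

(a) Where $|z|>1$, Eq.~\eqref{lor} gives $\psi^2\le4\omega\eta$. This produces the first term in Eq.~\eqref{mom}. For the rest, fix $\epsilon>0$ and cut $\Gamma$ into a bounded number of pieces on which $S_\pm$ vary by at most $\epsilon$. On one piece, let $S_\pm^0$ be the values at any of its points, and let $\eta_0=e^{-2LS_-^0}$. Then $\psi^2\le e^{C\epsilon L}\eta_0/(z^2+\eta_0^2)$. We change variables from $\sigma$ to $z$, using Eq.~\eqref{slope} and the bound on the number of preimages:
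\[
\int_{|z|\le1}|\psi|^{2p}d\sigma\le e^{C\epsilon L}e^{-2LS_+^0}\int_{-\infty}^{\infty}\left(\frac{\eta_0}{s^2+\eta_0^2}\right)^pds\le Ce^{C\epsilon L}e^{2L[(p-1)S_-^0-S_+^0]}.
\]
Since $\epsilon$ is arbitrary, (a) follows.

(b) Integrate Eq.~\eqref{slope} from $\sigma_*$. As long as $|z|\le1$, in the stated interval we obtain $|z|\le e^{-2LS_--\epsilon L/2}\le\eta<1$. By continuity this bound holds on the whole interval. Equation~\eqref{lor} then gives $\psi^2\ge2\omega/\eta$.

(c) There are at most $\omega\delta/\pi+1$ zeros of $\varphi$ in $(0,\delta]$. On $[\delta,X]$ the function $w$ is bounded, and we apply Sturm comparison on a fine partition. Letting $\delta$ and the mesh tend to zero after $L\to\infty$, we obtain
\[
Z=\frac{L}{\pi}\int_0^{x_+}\sqrt{\sigma^2-v}\,dx+o(L).
\]
The integral depends only on $\sigma$ and is strictly increasing. Since $\Omega(R_1)>\Omega(R_2)>\sqrt a$, the continuous function $\Theta_0$ changes by at least $cL$ along the path $\sigma=l\Omega(R)/L$ between $R_1$ and $R_2$. It therefore meets $\pi\mathbb Z$.
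\end{proof}

\section{Scalar radiation and emitted power}
\label{s4}

As in Refs.~\cite{chm,bbc}, the field is coupled through $\int\sqrt{-g}\,j\hat\Phi\,d^4x$ to the current
\begin{equation}
j=\frac{\varrho}{\sqrt{-g}}\sqrt{1-\frac{3M}{R}}\;\delta(r-R)\,\delta(\theta-\pi/2)\,\delta(\phi-\Omega t).
\end{equation}
The tree-level amplitude for emission from the static vacuum is $i\int\sqrt{-g}\,j\,\bar\Phi_{\omega lm}\,d^4x$. It is supported at $\omega=m\Omega$, and the corresponding power is
\begin{equation}
\label{W}
W^{lm}(R)=\frac{\varrho^2}{2R^2}\left(1-\frac{3M}{R}\right)|Y_{lm}|^2\,\psi_{m\Omega,\,l}(X)^2,\qquad 1\le m\le l .
\end{equation}
This is the $k=2$ term of the partial power in Ref.~\cite{bbc}. The harmonics are evaluated on the equator. They vanish for odd $l+m$, and
\begin{equation}
\label{Y}
|Y_{l,l-2j}|^2=\frac{2l+1}{4\pi}\,b_{l-j}\,b_j,\qquad b_j=\frac{(2j-1)!!}{(2j)!!}.
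\end{equation}
We write
\begin{equation}
W^l=\sum_{m=1}^lW^{lm},\qquad W=\sum_{l=1}^\infty W^l\in[0,\infty].
\end{equation}
Each $W^{lm}$ is a continuous function of $R$.

We also consider a source of finite duration. Let $\chi$ be a real smooth function of compact support with $\int\chi^2=1$, and replace $j$ by $\chi(t/T)j$, with $T\ge1$. Summing $\omega$ times the squared amplitude over all modes gives the emitted energy $E(T)$:
\begin{equation}
\label{E}
\frac{E(T)}{T}=\frac{\varrho^2}{2R^2}\left(1-\frac{3M}{R}\right)\sum_{l=0}^\infty\sum_{m=-l}^{l}|Y_{lm}|^2\int_0^\infty\psi_{\omega l}(X)^2\,D_T(\omega-m\Omega)\,d\omega .
\end{equation}
Here $D_T(\nu)=T|\hat\chi(T\nu)|^2/2\pi$ has unit integral, and $\hat\chi$ is the Fourier transform of $\chi$. A classical source produces a coherent state~\cite{iz}, so $E(T)$ is also the exact mean energy left in the field.

Finally, we call a radius $R$ \textit{Diophantine} if, for all sufficiently large $l$,
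\begin{equation}
\label{dio}
|m\Omega(R)-\omega_{ln}|\ge e^{-\sqrt l}\qquad\text{for all }1\le m\le l\text{ and }n\ge1 .
\end{equation}

\section{Results for the emitted power}
\label{s5}

All results hold for every $M>0$ and $\Lambda<0$, and for both stable and unstable orbits. The symbols $S_\pm$, when written without $\sigma$, now refer to Eq.~\eqref{S}.

\subsection{Typical orbits}

\begin{theorem}
\label{t1}
The radii that are not Diophantine form a set of Hausdorff dimension zero. For every Diophantine radius, $W(R)$ is finite and, as $l\to\infty$,
\begin{equation}
\label{main}
W^l=\frac{\varrho^2\,\Omega}{4\pi^{3/2}R}\sqrt{1-\frac{3M}{R}}\;\frac{\sqrt l\;e^{-(2l+1)S_-}}{\sqrt{2\sinh2\lambda}}\,\big[1+O(1/l)\big],
\qquad
\lambda\equiv\Omega^2\int_{r_-}^{R}\frac{r\,dr}{f\sqrt P}.
\end{equation}
The fraction of $W^l$ carried by the mode $m=l$ tends to $\sqrt{1-e^{-4\lambda}}$.
\end{theorem}

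\begin{proof}
On a compact interval of radii, $|d\Omega/dR|\ge c$. Each triple $(l,m,n)$ therefore violates Eq.~\eqref{dio} on an interval of length at most $Ce^{-\sqrt l}$. Since $\omega_{ln}\ge n\pi/x_0$, only $O(l^2)$ triples contribute for each $l$. A radius that is not Diophantine lies in infinitely many of these intervals. As $\sum_ll^2e^{-s\sqrt l}<\infty$ for every $s>0$, such radii form a set of dimension zero.

Let $R$ be Diophantine, and put $m=l-2j$ and $\sigma=m\Omega/L<\Omega$. The terms with $\sigma\le\sqrt a$ are exponentially smaller than the right-hand side of Eq.~\eqref{main}. This follows from Lemma~\ref{l4} and $S_-(R,\sqrt a)>S_-(R)$. To all other terms we can apply Eq.~\eqref{off}.

The function $S_-(R,\sigma)$ is smooth on $[\sqrt a,\Omega]$, with derivative $-\sigma\int_X^{x_-}dx/\kappa<0$. At $\sigma=\Omega$ this derivative equals $-\lambda/\Omega$. Using $L=l+\frac12+O(1/l)$, we find
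\[
2LS_-(R,\sigma)=(2l+1)S_-+(4j+1)\lambda+O\big((1+j)^2/l\big),
\]
and also $2LS_-(R,\sigma)\ge(2l+1)S_-+cj-C$. Equations~\eqref{order} and~\eqref{Y} give
\[
\frac{\sigma}{\kappa_R}=\frac{\Omega R}{\sqrt{1-3M/R}}\Big[1+O\Big(\frac{1+j}{l}\Big)\Big],\qquad
|Y_{lm}|^2=\frac{\sqrt l\,b_j}{2\pi^{3/2}}\Big[1+O\Big(\frac{1+j}{l}\Big)\Big].
\]
The terms with $j>\sqrt l$ thus have relative size $O(e^{-c\sqrt l})$. The remaining terms are summed with
\[
\sum_{j\ge0}b_j\,e^{-(4j+1)\lambda}=\frac{e^{-\lambda}}{\sqrt{1-e^{-4\lambda}}}=\frac1{\sqrt{2\sinh2\lambda}},
\]
and their errors add up to $O(1/l)$. The term $j=0$ gives the stated fraction.
\end{proof}

By Lemma~\ref{l1}(b), the decay rate in Eq.~\eqref{main} decreases strictly as $\Lambda$ decreases, and it is below $1/(5M^2|\Lambda|)$ on every orbit. This is the large-$l$ form of the enhancement reported in Ref.~\cite{bbc}. In the notation of Ref.~\cite{cl}, where the spectrum is fitted to $e^{-2\omega/\omega_{\rm crit}}$, we have $\omega_{\rm crit}=\Omega/S_-$. For large BHs, Eq.~\eqref{S} shows that $aM^2S_-$ tends to a function of $R/M$. This accounts for the scaling $\omega_{\rm crit}/\Omega\propto M^2$ found there.

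\subsection{Orbits with infinite power}

\begin{theorem}
\label{t2}
The set $\{R>3M:W(R)=\infty\}$ is a dense $G_\delta$ set of Hausdorff dimension zero. Moreover, on a dense $G_\delta$ set of radii,
\begin{equation}
\label{up}
\limsup_{l\to\infty}\frac{\ln W^{ll}}{2l}=+S_-(R).
\end{equation}
\end{theorem}

\begin{proof}
Equation~\eqref{lor} gives $\psi(X)^2\le4\omega/\eta$, with equality at a resonance. By Lemma~\ref{l2}, $W^{ll}\le e^{2lS_-+o(l)}$ at every radius, and $W^{ll}=e^{2lS_-+o(l)}$ at the radii $R_l$ of Lemma~\ref{l5}(c). For each integer $N\geq1$, the set
\[
\big\{R:\ W^{ll}(R)>e^{2l[S_-(R)-1/N]}\ \text{for some }l>N\big\}
\]
is open. It is also dense, because every interval contains some $R_l$ for all large $l$. By Baire's theorem, the intersection of these sets is a dense $G_\delta$. On this intersection Eq.~\eqref{up} holds, and so $W=\infty$.

The function $W$ is lower semicontinuous, so $\{W=\infty\}=\bigcap_N\{W>N\}$ is itself a $G_\delta$. By Theorem~\ref{t1}, it contains no Diophantine radius.
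\end{proof}

Thus every interval of radii contains uncountably many orbits on which the multipole contributions are unbounded. The total power of Ref.~\cite{bbc} is our $W$ plus nonnegative terms, so it diverges on these orbits too. The suggestion made there, that high multipoles are eventually negligible, is true for $W$ on almost every orbit but not on all of them.

\subsection{Averages over the orbital radius}

Define
\begin{equation}
p_c(R)=1+\frac{S_+(R)}{S_-(R)} .
\end{equation}
By Lemma~\ref{l1}(a), $1<p_c<2$.

\begin{theorem}
\label{t3}
Let $I\subset(3M,\infty)$ be a compact interval of positive length. If $1\le p<\min_Ip_c$, then $W\in L^p(I)$ and
\begin{equation}
\label{avg}
\lim_{l\to\infty}\frac1{2l}\ln\int_I(W^l)^p\,dR=\max_I\big[(p-1)S_--S_+\big]<0 .
\end{equation}
If $p>\min_Ip_c$, then $\int_IW^p\,dR=\infty$. In particular, $W$ is integrable on every such interval and square integrable on none.
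\end{theorem}

\begin{proof}
Let $\mu$ denote the maximum in Eq.~\eqref{avg}, for any $p\ge1$.

Suppose first that $p<\min_Ip_c$, so that $\mu<0$. For $\sqrt a\le\sigma\le\Omega(R)$, Lemma~\ref{l1}(c) gives
\begin{equation}
\label{worst}
(p-1)S_-(R,\sigma)-S_+(R,\sigma)=-S_-(R,\sigma)\Big[1+\frac{S_+(R,\sigma)}{S_-(R,\sigma)}-p\Big]\le-S_-(R)\,[p_c(R)-p]\le\mu .
\end{equation}
We also have $-pS_-(R,\sigma)\le-S_-(R)\le\mu$.

For each $m$, split $I$ according to whether $\sigma=m\Omega(R)/L$ is below or above $\sqrt a$. On the first part, use Lemma~\ref{l4}. On the second, $m/L$ is bounded below, so $|d\sigma/dR|$ is bounded above and below and Lemma~\ref{l5}(a) applies. We obtain $\int_I(W^{lm})^pdR\le e^{2l\mu+o(l)}$, uniformly in $m$. Minkowski's inequality gives the same bound for $W^l$, and then $W\in L^p(I)$.

For the lower bound, let $p\ge1$ be arbitrary. Choose a subinterval in the interior of $I$ on which $(p-1)S_--S_+\ge\mu-\epsilon$. For large $l$ it contains a radius $R_l$. Lemma~\ref{l5}(b), applied to the orbital path with $m=l$, gives
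\[
\int_I(W^{ll})^p\,dR\ge e^{2l\mu-C\epsilon l}.
\]
This completes the proof of Eq.~\eqref{avg}. If $p>\min_Ip_c$, then $\mu>0$, and the same bound shows that $\int_IW^pdR=\infty$.
\end{proof}

For $p=1$, the averaged spectrum decays at the rate $S_+$, while the spectrum of almost every single orbit decays at the larger rate $S_-$. At high multipoles, the average is therefore carried by the narrow resonances.

\subsection{Sources of finite duration}

The meaning of an infinite power is given by the growth of $E(T)$. Define
\begin{equation}
\gamma(R)=1+\frac1{p_c(R)}=1+\frac{S_-}{S_-+S_+}\in\Big(\frac32,\,2\Big).
\end{equation}

\begin{theorem}
\label{t4}
The energy $E(T)$ is finite for all $R$ and $T$. Moreover:

(a) For every $R>3M$,
\begin{equation}
\label{growth}
\limsup_{T\to\infty}\frac{\ln E(T)}{\ln T}\le\gamma(R).
\end{equation}

(b) Equality holds in Eq.~\eqref{growth} on a dense $G_\delta$ set of radii.

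(c) For every Diophantine radius, $E(T)/T\to W(R)<\infty$. For every radius with $W(R)=\infty$, $E(T)/T\to\infty$.
\end{theorem}

\begin{proof}
For fixed $(l,m)$, $\psi_{\omega l}(X)^2$ is bounded, continuous, and zero at $\omega=0$. So each term of Eq.~\eqref{E} is bounded in $T$. As $T\to\infty$ it tends to $W^{lm}$ if $m\ge1$, and to zero otherwise. It remains to control large $l$. We use $\sum_m|Y_{lm}|^2=(2l+1)/4\pi$.

(a) Fix $1<p<p_c(R)$. Choose $\sigma_1>\Omega$ so close to $\Omega$ that $\sigma_1^2<v(X)$ and $(p-1)S_-(R,\sigma_1)<S_+(R,\sigma_1)$. By Lemma~\ref{l1}(c), the last inequality then holds on all of $[\sqrt a,\sigma_1]$. Lemmas~\ref{l4} and~\ref{l5}(a), with a path of constant $R$, give
\begin{equation}
\label{Lp}
\big\|\psi_{\omega l}(X)^2\big\|_{L^p(0,\sigma_1L)}\le e^{-cL},
\end{equation}
where the norm is taken in $\omega$. If $p'$ is the conjugate exponent, then $\|D_T\|_{p'}=CT^{1/p}$. By H\"older's inequality, the range $\omega\le\sigma_1L$ contributes at most $Ce^{-cL}T^{1/p}$ to each integral in Eq.~\eqref{E}.

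For $\omega\ge\sigma_1L$ we have $\omega-m\Omega\ge c\,\omega$. Since $\hat\chi$ decays rapidly and $T\ge1$, $D_T(\omega-m\Omega)\le C\omega^{-6}$. By Eq.~\eqref{green}, this range contributes at most $CL^{-4}$.

Summing over $m$ and $l$, we get $E(T)\le C_pT^{1+1/p}$. This proves finiteness, and letting $p\to p_c$ proves (a).

(b) Take $R=R_l$ from Lemma~\ref{l5}(c), and put $T_l=e^{2L(S_-+S_+)+\epsilon L}$, with $S_\pm$ evaluated at the resonance. Lemma~\ref{l5}(b), on the path of constant $R$, gives $\psi_{\omega l}(X)^2\ge e^{2LS_--\epsilon L}$ for $|\omega-l\Omega|\le1/T_l$. The mass of $D_{T_l}$ in this interval is $\int_{-1}^1|\hat\chi|^2/2\pi$. This is positive because $\hat\chi$ is entire and not identically zero. The term $m=l$ alone therefore gives
\[
E(T_l)\ge c\,T_l\,e^{2LS_--\epsilon L}\ge T_l^{\gamma(R_l)-C\epsilon}
\]
for large $l$. Hence, for each $N$, the set
\[
\big\{R:\ E(T)>T^{\gamma(R)-1/N}\ \text{for some }T>N\big\}
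\]
is dense. It is open, since $E(T)$ is lower semicontinuous in $R$ by Fatou's lemma. Baire's theorem and (a) give (b).

(c) The second statement follows from Fatou's lemma. For the first, we need a bound on the terms of Eq.~\eqref{E} that is summable and independent of $T$. The range $\omega\ge\sigma_1L$ has been treated in (a). Consider $\omega\le\sigma_1L$, and let $\nu=\omega-m\Omega$.

If $|\nu|\le\frac12e^{-\sqrt l}$, then either $\omega\le\sqrt a\,L$, or $m\ge1$ and $\omega$ is at distance at least $\frac12e^{-\sqrt l}$ from every $\omega_{ln}$. By Lemma~\ref{l4} or Lemma~\ref{l3}(a), $\psi_{\omega l}(X)^2\le e^{-cL}$. If $|\nu|>\frac12e^{-\sqrt l}$, then $D_T(\nu)\le C/|\nu|\le Ce^{\sqrt l}$ for all $T$, and we use Eq.~\eqref{Lp}. Both parts contribute $O(e^{-cL})$, uniformly in $T$. Dominated convergence completes the proof.
\end{proof}

\subsection{Comparison with the Schwarzschild and SdS spacetimes}

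For $\Lambda\ge0$ and $\Omega^2>0$, Eq.~\eqref{S} still makes sense, but waves escape at both ends. The sum over the two families of modes is again $4\omega\Im(\alpha-\beta)^{-1}$, where $\alpha$ is now the logarithmic derivative of the outgoing wave at the far end. The Airy matching of Lemma~\ref{l2} applies on both sides of the source, as in the classical calculation~\cite{misner,breuer}. It replaces $e^{-2LS_-}$ in Eq.~\eqref{off} by $e^{-2LS_-}+e^{-2LS_+}$. Hence
\begin{equation}
W^{ll}=e^{-2l\min(S_-,S_+)+o(l)}\qquad(\Lambda\ge0).
\end{equation}
At fixed $M$ and $R$, the rate $\min(S_-,S_+)$ is continuous and strictly increasing in $\Lambda$. For $\Lambda\le0$ it equals $S_+$, because the proof of Lemma~\ref{l1}(a) includes $a=0$. By Theorem~\ref{t3}, it is also the rate of the locally averaged SAdS spectrum. So, after averaging over $R$, high multipoles are enhanced for every $\Lambda<0$ and suppressed for $\Lambda>0$, in line with Refs.~\cite{sds,bbc}.

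For a single Diophantine orbit there is a threshold. The rate $S_-$ decreases continuously from $S_-|_{\Lambda=0}>S_+|_{\Lambda=0}$ to zero as $\Lambda$ goes from $0$ to $-\infty$. There is thus a unique $\Lambda_*(M,R)<0$ at which it equals the Schwarzschild rate $S_+|_{\Lambda=0}$. Relative to the Schwarzschild case, the modes with large $l=m$ are exponentially enhanced if $\Lambda<\Lambda_*$, and exponentially suppressed if $\Lambda_*<\Lambda<0$.

\section{Final Remarks}
\label{s6}

The high multipole radiation of a source orbiting a SAdS black hole is governed by the two parts $S_\pm$ into which the orbit divides the tunneling integral. The inner part $S_-$ fixes both the decay of the typical spectrum and the height of the resonances. The outer part $S_+$ fixes the decay of the averaged spectrum. Their ratio fixes the integrability threshold $p_c$ and the energy growth exponent $\gamma$.

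It is not surprising that the divergence did not show up in the numerical work. For $r\ge R$ and $m\le l$, Eq.~\eqref{rad} at $\omega=m\Omega$ gives $Q\ge2a^2R^2-L^2M/R^3$. There is thus no allowed region outside the orbit unless $l(l+1)>2\Lambda^2R^5/(9M)$. When the resonances do appear, their widths decrease exponentially with $l$.

Our statements concern a test source held on an exact geodesic. Radiation reaction would move the orbit across the resonances, and we have not analyzed that motion. The asymptotic formulas are proved for fixed $M$ and $\Lambda$, with $R$ fixed or in a compact set. We make no claim of uniformity as $R\to3M$ or $|\Lambda|\to\infty$, and Theorem~\ref{t3} leaves the endpoint $p=\min_Ip_c$ open. The mechanism requires only a trapping region behind the barrier that contains the source. We therefore expect, but have not proved, similar results for electromagnetic and gravitational radiation.

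\end{document}
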